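# Delay Optimality of Load Balancing in Symmetric Multi-Queue Multi-Server Systems: Exact Conditions, Counterexamples and Hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether the Most Balancing (MB) policy minimizes delay in statistically symmetric multi-queue multi-server (MQMS) systems with ON-OFF channels. For independently connected servers and any numbers of queues and servers, we prove that MB is optimal in the stochastic ordering sense if and only if the arrival distribution is Schur-concave. This covers Poisson, binomial and geometric arrivals. We then show that symmetry alone does not suffice. With four queues, MB can fail to minimize the average delay under either i.i.d. Bernoulli arrivals or i.i.d. Bernoulli links. Moreover, computing a delay optimal policy for a symmetric system is NP-hard. Finally, we prove that in every symmetric system with $N$ queues, the expected backlog of MB is within $N(N-1)/2$ packets of the optimum, at any load.

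## I. Introduction

A scheduler in a multi-carrier wireless network assigns sub-channels to users whose links change randomly with time. Its first task is to keep the queues stable, and its second is to keep them short. For MQMS systems the first task is well understood. Halabian, Lambadaris and Lung [1] described the stability region by explicit linear inequalities and bounded the delay of the Maximum Weight policy. Policies with the least possible delay are known only in special cases, even when all users have the same statistics.

Delay optimality was first addressed by Tassiulas and Ephremides [2]. They proved that serving the longest connected queue is optimal for one server with symmetric Bernoulli arrivals and links. Their coupling argument was extended in [3] and [4] to several servers, provided that a queue uses at most one server per slot.

The model of [1], in which a queue may use many servers, was considered in [5] and [6]. Kittipiyakul and Javidi [5] showed that with ON-OFF channels one allocation both maximizes throughput and balances the queues. They proved this policy (called MTLB there and MB here) optimal for two symmetric queues, and left the general packet model open. Balancing is also known to be optimal in fluid relaxations [3], [5]. The closest result to ours is that of Al-Zubaidy, Lambadaris and Viniotis [6]. It gives stochastic optimality for any number of queues when the links are i.i.d. and the arrivals are Bernoulli. Later work such as [7] allows burstier traffic, but optimizes a large deviations exponent.

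The couplings of [2]–[4] rely on the difference between two queues changing by at most one packet at a time. With many servers this difference can jump, and the jump depends on all the other queues. We overcome this with a reflection principle for the rank functions of a nested family of matroids.

In this paper, we settle whether symmetry makes load balancing delay optimal.

- With independent servers, we give a necessary and sufficient condition for stochastic optimality (Theorem 1). The result of [6] is a special case and is not used in the proof.
- Neither the independence nor the arrival condition can be dropped, even for average delay (Theorem 2). Hence the two-queue theorem of [5] does not extend to all symmetric systems.
- Unless P = NP, no polynomial-time rule is delay optimal for all symmetric systems (Theorem 3). The classical hardness result for queueing control [8] concerns multiclass networks with routing.
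- The loss of MB is bounded independently of the load and of the number of servers (Theorem 4).

Sections II and III give the notation and the model. Section IV reviews majorization and balanced allocations. Section V contains the results, and Section VI concludes. The longer proofs are in the appendices.

## II. Notation

For $x\in\mathbb R_+^N$ and a set of indices $Q$, let $x(Q)=\sum_{n\in Q}x_n$ and $|x|=\sum_n x_n$. For a set, $|\cdot|$ is its cardinality. The $n$th unit vector is $e_n$, and $a^+=\max(a,0)$. We write $s_k(x)$ for the sum of the $k$ largest entries of $x$, and
$$\tau_h(x)=\sum_n (x_n-h)^+$$
for the backlog above level $h$.

## III. Model Description

There are $N$ queues with infinite buffers and $K$ servers, and time is slotted. In slot $t$ the scheduler observes the queue lengths $X(t-1)\in\mathbb Z_+^N$ and the connectivity matrix $C(t)\in\{0,1\}^{N\times K}$. Each server may remove one packet from a queue connected to it, and a queue may use several servers. We call the remaining vector $Y(t)$ the *leftover*. Arrivals are then added, so that $X(t)=Y(t)+A(t)$. Policies are causal and may be randomized. Given the connectivity, $\Gamma(Q)$ is the set of servers connected to at least one queue in $Q$.

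**Definition 1.** The system is *symmetric* if $C(1),A(1),C(2),A(2),\dots$ are independent, their laws do not depend on $t$, $E|A(t)|<\infty$, and both laws are invariant under permutations of the queues.

All systems below are symmetric. We will use two further properties.

**Definition 2.** The *servers are independent* if the columns of $C(t)$ are independent. The *arrivals are Schur-concave* if $q(a)=\Pr(A(t)=a)$ satisfies
$$q(a-e_i+e_j)\ge q(a)\qquad\text{whenever } a_i\ge a_j+2. \tag{1}$$

The *average backlog* of a policy is $\limsup_{T}\frac1T\sum_{t=1}^T E|X(t)|$, starting from empty queues. In view of Little's law, a policy that minimizes it is called *delay optimal*.

## IV. Background

### A. Majorization and Stochastic Ordering

We write $y\preceq x$ (weak majorization) if $\tau_h(y)\le\tau_h(x)$ for all $h\ge0$. For integer vectors, integer $h$ suffice. An equivalent condition is $s_k(y)\le s_k(x)$ for all $k$, and
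$$s_k(x)=\min_{h\ge0}\,[kh+\tau_h(x)]. \tag{2}$$
We use two standard facts [9].

- **(F1)** Every symmetric, convex, nondecreasing function on $\mathbb R_+^N$ is nondecreasing for $\preceq$.
- **(F2)** If $y\preceq x$ in $\mathbb Z_+^N$, then $y$ is obtained from $x$ by finitely many *moves*. A move is a permutation, the removal of a packet, or a transfer $x\mapsto x-e_i+e_j$ with $x_i\ge x_j+2$.

For discrete random vectors, $U\preceq_{st}V$ means that they can be coupled so that $U\preceq V$ almost surely. This relation is transitive, since couplings can be composed.

**Definition 3.** A policy is *stochastically optimal* if, for every initial state and every policy $\pi$, its queue process $X$ can be coupled with $X^\pi$ so that $X(t)\preceq X^\pi(t)$ for all $t$.

### B. Balanced Allocations

An *MB policy* chooses in every slot a feasible leftover $y$ that minimizes $\sum_n y_n^2$. This is a convex-cost flow problem, solvable in polynomial time. *Fluid MB* is the same rule when backlogs are real and each server may split its unit of service among its connected queues. The next lemma is known (see [5], [10]). We include a proof because we need the formula.

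**Lemma 1.** *In state $x$ with connectivity $c$, let*
$$g_h(x,c)=\max_{Q\subseteq\{1,\dots,N\}}\big[x(Q)-h|Q|-|\Gamma(Q)|\big]. \tag{3}$$
*Every feasible leftover $y$ has $\tau_h(y)\ge g_h(x,c)$. Equality holds under MB for all integer $h\ge0$, and under fluid MB for all real $h\ge 0$.*

*Proof.* For every $Q$ we have $\tau_h(y)\ge y(Q)-h|Q|\ge x(Q)-|\Gamma(Q)|-h|Q|$.

Let $y$ be the MB leftover. Start with $Q=\{n:y_n>h\}$, and repeatedly add every queue that receives service from a server in $\Gamma(Q)$. Along the resulting chains, service can be shifted to a queue above level $h$, either from any queue of $Q$ or from unused capacity in $\Gamma(Q)$. Such a shift cannot decrease $\sum y_n^2$. Hence $y_n\ge h$ on $Q$, and all the capacity of $\Gamma(Q)$ is spent on $Q$. Both inequalities are therefore tight for this $Q$. ∎

Thus the MB leftover is $\preceq$ every feasible leftover. Its sorted version, denoted by $Y^*(x,c)$, does not depend on how ties are broken. By symmetry, all MB policies give the same law to the sorted queue lengths.

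## V. Delay Optimality of the Most Balancing Policy

### A. Necessary and Sufficient Condition for Independent Servers

We proceed in three steps.

- Lemma 2 shows that balanced service preserves $\preceq$ in distribution. This is the main step.
- Lemma 3 shows the same for Schur-concave arrivals.
- Theorem 1 combines the two and shows that (1) is also necessary.

**Lemma 2.** *If the servers are independent and $x'\preceq x$, then $Y^*(x',C)\preceq_{st}Y^*(x,C)$.*

The proof is in Appendix A. The two systems cannot simply be given the same connectivity.

*Example:* Let $x=(2,0)$ and $x'=(1,1)$, with two servers connected only to queue 1. The unbalanced state is emptied and the balanced one is not.

**Lemma 3.** *If the arrivals are Schur-concave and $y'\preceq y$, then $y'+A\preceq_{st}y+A$.*

*Proof.* By (F2) it suffices to treat one move. Permutations and removals are immediate. Let $y'=y-e_1+e_2$ with $d=y_1-y_2\ge2$, and condition on $A_1+A_2,A_3,\dots,A_N$. The variable $\Delta=A_1-A_2$ then has a fixed parity. By (1), its mass function on that parity class is even and nonincreasing in $|\Delta|$. For $r\ge0$ with the parity of $d+\Delta$,
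$$\Pr(|d-2+\Delta|\le r)-\Pr(|d+\Delta|\le r)=\Pr(\Delta=r-d+2)-\Pr(\Delta=-r-d)\ge0.$$
So we can couple the two vectors so that the first two entries of $y'+A$ are at least as close to each other as those of $y+A$. Their sum and all other entries agree. ∎

**Theorem 1.** *Consider a symmetric system with independent servers, in which some server is connected to at least two queues with positive probability. For any $N$ and $K$, MB is stochastically optimal if and only if the arrivals are Schur-concave.*

*Proof.* Assume (1), and suppose that $X^{MB}(t-1)\preceq X^\pi(t-1)$. Given the joint past, draw the two connectivity matrices from the coupling of Lemma 2. Whatever $\pi$ decides, Lemma 1 gives $Y^{MB}(t)\preceq Y^\pi(t)$. Then draw the arrivals from the coupling of Lemma 3. Each system sees independent inputs with the correct laws, and sufficiency follows by induction.

Conversely, suppose that $q(a)>q(a+e_1-e_2)$ with $d=a_2-a_1\ge2$. Choose a matrix $c$ of positive probability in which some server is connected to queues 1 and 2. Let $u_n$ be the number of servers whose lowest-indexed connected queue is $n$. For large $L$, put
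$$y'_1=NL+d-1,\qquad y'_2=NL+1,\qquad y'_n=(N-n)L\quad(n\ge3),$$
and start from $x=y'+u$. The sets $Q=\{1,\dots,k\}$ in (3) show that $Y^*(x,c)=y'$. The leftover $y=y'+e_1-e_2$ is also feasible.

Let $\varphi(v)=1$ if $(s_N(v),\dots,s_1(v))$ is lexicographically larger than the same sequence for $y+a$, and let $\varphi(v)=0$ otherwise. This function is nondecreasing for $\preceq$.

Outside an event whose probability vanishes as $L\to\infty$, the values $\varphi(y+A)$ and $\varphi(y'+A)$ can differ only when $A_1+A_2=a_1+a_2$ and $A_n=a_n$ for $n\ge3$. In that case $\varphi$ vanishes exactly when the first two entries are equal. Therefore
$$E\varphi(y'+A)-E\varphi(y+A)\longrightarrow q(a)-q(a+e_1-e_2)>0.$$
For large $L$, leaving $y$ when $C(1)=c$ lowers $E\varphi(X(1))$. So MB is not stochastically optimal. ∎

**Corollary 1.** *Let the links be independent, with ON probabilities that may depend on the server. Suppose that either*

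- *the $A_n(t)$ are i.i.d. and log-concave (for example Poisson, binomial or geometric), or*
- *a random number of packets arrives in each slot, and each packet independently joins a uniformly chosen queue.*

*Then MB is delay optimal. It also minimizes $\Pr(|X(t)|>b)$ and $\Pr(\max_nX_n(t)>b)$ for all $t$ and $b$.*

*Proof.* A log-concave mass function has $p(i-1)p(j+1)\ge p(i)p(j)$ for $i\ge j+2$, which gives (1). Uniform multinomial laws satisfy (1), and so do their mixtures. ∎

The sufficiency proof treats one slot at a time, so it also allows the laws to change with $t$.

### B. Symmetric Systems in Which Balancing Is Not Optimal

Let $m_t(y)$ be the expected total leftover under MB, $t$ slots after a slot with leftover $y$.

**Lemma 4.** *Suppose that the arrivals are bounded and $E|A|<E\min_n|\Gamma(\{n\})|$. Suppose that MB, started empty, reaches $(x,c)$ up to relabeling with positive probability. Let $y'=Y^*(x,c)$. If some feasible leftover $y$ satisfies*
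$$D:=\sum_{t\ge0}\big(m_t(y')-m_t(y)\big)>0,$$
*then MB is not delay optimal.*

*Proof.* By (3) with $h=0$, the total leftover is dominated by the reflected walk
$$S(t)=\Big(S(t-1)+|A(t-1)|-\min_n|\Gamma_t(\{n\})|\Big)^+, \tag{4}$$
where $\Gamma_t$ refers to $C(t)$. This walk has bounded steps and negative drift. So the time $T$ until the next zero leftover has exponential tails, and the zero state is aperiodic.

Let $\bar m$ be the stationary mean of $|Y|$. Splitting the sum $\sum_t(m_t(v)-\bar m)$ at time $T$ shows that it equals
$$W(v)=E_v\sum_{t<T}(|Y(t)|-\bar m)$$
plus a constant independent of $v$. Thus $W(y')-W(y)=D$.

Now modify MB by leaving $y$ at the first occurrence of $(x,c)$ in each cycle between zero leftovers. The expected sum of $|Y(t)|-\bar m$ over a cycle was zero and becomes negative. By the renewal-reward theorem, the average backlog decreases. ∎

**Theorem 2.** *MB is not delay optimal in some stable symmetric systems with four queues. Such a system can be chosen to have either*

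*(a) four servers and i.i.d. Bernoulli arrivals, or*

*(b) i.i.d. Bernoulli links and bounded arrivals.*

*Proof.* (a) With probability $1/2$ all links are OFF. Otherwise the slot is *active*: the queues are split uniformly at random into two pairs, and each pair shares two servers. The arrivals are i.i.d. Bernoulli($\varepsilon$).

The state $x=(5,1,3,3)$ with pairs $\{1,2\},\{3,4\}$ is reached with positive probability. Up to order, MB leaves $y'=(3,2,2,1)$, while $y=(3,3,1,1)$ is also feasible. Without arrivals, an active slot acts on sorted states as follows.

| State | With probability $1/3$ | With probability $2/3$ |
|---|---|---|
| $(3,2,2,1)$ | $(1,1,1,1)$ | $(2,1,1,0)$ |
| $(3,3,1,1)$ | $(2,2,0,0)$ | $(1,1,1,1)$ |
| $(2,1,1,0)$ | $(0,0,0,0)$ | $(1,0,0,0)$ |
| $(2,2,0,0)$ | $(1,1,0,0)$ | $(0,0,0,0)$ |

States whose entries are at most one are emptied. Both $y'$ and $y$ therefore leave four packets after one active slot and none after three. After two active slots, $y'$ leaves $4/9$ packets on average and $y$ leaves $2/9$. Each state lasts two slots on average, so $D=4/9$ at $\varepsilon=0$.

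Each term of $D$ is continuous in $\varepsilon$. By (4), the terms decay exponentially, uniformly for small $\varepsilon$. Hence $D>0$ for small $\varepsilon>0$, and Lemma 4 applies.

Part (b) is proved in Appendix B. ∎

### C. Complexity of Delay Optimal Server Allocation

We next ask whether another efficient rule could replace MB. Describe a symmetric system by finite lists of connectivity matrices and arrival vectors with rational probabilities. Each draw from a list is followed by a uniformly random permutation of the queues. A stationary policy maps $(X(t-1),C(t))$ to an allocation.

**Theorem 3.** *Unless* P = NP, *no polynomial-time algorithm evaluates a delay optimal stationary policy for every stabilizable symmetric system, given the system, the queue lengths and the connectivity. This holds even if packet counts are written in unary.*

The proof, a reduction from CLIQUE, is in Appendix C.

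### D. Fluid Model and a Bound on the Loss

We now allow arbitrary dependence among the servers and among the arrivals of a slot. Let $Z(t)$ be the queue vector under fluid MB. The proof of the next lemma adapts the kind of invariant used for greedy edge orientation in [12].

**Lemma 5.** *With the same initial state and the same inputs, $|X^{MB}(t)|\le|Z(t)|+N(N-1)/2$ for all $t$.*

*Proof.* Let $b_k=\sum_{i=1}^k(N-i)$. We show that the difference between the packet and fluid vectors always satisfies $s_k\le b_k$ for $k=0,\dots,N$. The case $k=N$ is the lemma.

Arrivals do not change the difference. Suppose that the bound first fails after a service, with leftovers $y$ and $z$. Put $w=y-z$, and let $k\ge1$ be the smallest maximizer of $s_k(w)-b_k$. Let $Q$ index the $k$ largest entries of $w$. Then
$$w_i>N-k\quad(i\in Q),\qquad w_j\le N-k-1\quad(j\notin Q). \tag{5}$$

The bound held before the service, so $Q$ received more service in the fluid system. Decompose the fluid allocation minus the packet allocation into alternating paths and cycles. Some path ends at a queue $i\in Q$ and starts either at a server idle in the packet system or at a queue $j\notin Q$.

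Since $w_i>0$, we have $y_i\ge1$, and one packet of service can be moved to $i$ along this path. Because $y$ is an MB leftover, the path must start at a queue $j$, and $y_i\le y_j+1$. If $z_j>0$, a small amount of fluid service can be moved backwards along the path. So $z_j\le z_i$ in every case. Hence $w_i\le w_j+1$, contradicting (5). ∎

**Theorem 4.** *In every symmetric system, for every initial state, policy $\pi$ and time $t$,*
$$E|X^{MB}(t)|\le E|X^\pi(t)|+N(N-1)/2.$$

*Proof.* By Lemma 5, it suffices to show that fluid MB minimizes the expected backlog among fluid policies, which include all packet policies. We recall the convexity argument (cf. [3], [5]). Let $V_0(x)=|x|$ and
$$U_s(y)=EV_s(y+A),\qquad V_{s+1}(x)=E\min_u U_s\big((x-u)^+\big),$$
where $u$ ranges over the polytope of fractional service vectors allowed by $C$. By induction, all these functions are symmetric, convex and nondecreasing. By (F1) and Lemma 1, fluid MB attains every minimum. ∎

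For fixed $N$, the relative loss of MB therefore vanishes whenever the optimal backlog tends to infinity.

## VI. Conclusions and Future Work

Symmetry alone does not make load balancing delay optimal in MQMS systems with ON-OFF channels, and the exact optimum is NP-hard to compute. With independent servers, MB is stochastically optimal precisely for Schur-concave arrivals. In every symmetric system it loses at most $N(N-1)/2$ packets in expectation.

The gaps in Theorems 2 and 3 are small, and we do not know whether MB is always within a constant factor of the optimum. Another open case is that of i.i.d. links with i.i.d. arrivals that are not log-concave. There Theorem 1 rules out stochastic optimality but does not decide average delay. Multi-rate channels and asymmetric systems are also left for future work.

## Appendix A: Proof of Lemma 2

By (F2) we may assume that $x'$ differs from $x$ by one move. A permutation is handled by symmetry, and a removal by the monotonicity of (3). So let $x'=x-e_1+e_2$ with $d=x_1-x_2\ge2$.

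Condition on rows $3,\dots,N$ of $C$ and on $C_{1,k}+C_{2,k}$ for every $k$. Let $\mathcal F$ be the set of servers connected to both queues 1 and 2, and let $\mathcal E$ be the set connected to exactly one of them. The remaining randomness is the set $S\subseteq\mathcal E$ connected to queue 1. The columns are independent and symmetric, so $S$ is a uniform subset of $\mathcal E$.

Write $\bar S=\mathcal E\setminus S$. By Lemma 1, it suffices to find a bijection $\phi$ on the subsets of $\mathcal E$ such that
$$g_h(x',\phi(S))\le g_h(x,S)\qquad\text{for all } S \text{ and all } h\in\{0,\dots,H\}, \tag{6}$$
where $H=\max_nx_n$. All levels below lie in this range.

**Step 1: Rank functions.** For a set $U$ of servers, define
$$\rho_h(U)=\min_{Q\subseteq\{3,\dots,N\}}\big[|\Gamma(Q)\cup U|-x(Q)+h|Q|\big].$$
For $h\le h'$,
$$\rho_h(U)+\rho_{h'}(U')\ge\rho_h(U\cup U')+\rho_{h'}(U\cap U'). \tag{7}$$
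To see this, take minimizers $Q,Q'$ on the left, and use $Q\cup Q'$ and $Q\cap Q'$ on the right. The server counts do not increase in total, and $h|Q|+h'|Q'|\ge h|Q\cup Q'|+h'|Q\cap Q'|$.

For $U\subseteq\mathcal E$, put $r_h(U)=\rho_h(U\cup\mathcal F)-\rho_h(\emptyset)$ and $R_h=r_h(\mathcal E)$. For $h\le h'$ the following hold.

- **(R1)** $r_h$ is nonnegative and submodular, and adding an element raises it by 0 or 1.
- **(R2)** $r_h(U)\le r_{h'}(U)$.
- **(R3)** If $r_{h'}(U)=R_{h'}$, then $r_h(U)=R_h$.

Property (R1) follows from the definition and (7) with $h=h'$. Properties (R2) and (R3) follow from (7) for the pairs $(\emptyset,U\cup\mathcal F)$ and $(U\cup\mathcal F,\mathcal E\cup\mathcal F)$.

Let $a_h=x_1-h$ and $b_h=x_2-h$. Splitting (3) according to $Q\cap\{1,2\}$ gives
$$g_h(x,S)=-\rho_h(\emptyset)+\max\{0,\ a_h-r_h(S),\ b_h-r_h(\bar S),\ a_h+b_h-R_h\}.$$
Define $\gamma_h=-\rho_h(\emptyset)+(a_h+b_h-R_h)^+$ and the *deficit*
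$$D_h(U)=\min(a_h,R_h-b_h)-r_h(U).$$
Then
$$\begin{aligned}g_h(x,S)&=\gamma_h+\max\{0,\ D_h(S),\ D_h(\bar S)-d\},\\ g_h(x',S)&=\gamma_h+\max\{0,\ D_h(S)-1,\ D_h(\bar S)-d+1\}.\end{aligned} \tag{8}$$

For any two levels,
$$D_h(U)+D_{h'}(\bar U)\le d. \tag{9}$$
Indeed, exchanging $U$ and $\bar U$ if necessary, assume $h\le h'$. By (R1), $D_h(U)\le R_h-b_h-r_h(U)\le r_h(\bar U)-b_h$. By (R2), $D_{h'}(\bar U)\le a_h-r_h(\bar U)$. Adding the two gives (9).

**Step 2: Encoding a set as a walk.** We examine the elements of $\mathcal E$ one at a time, asking whether each belongs to $U$. The procedure is a multi-level, sequential form of internal activity in matroids [11].

Fix an order on $\mathcal E$. Let $W$ be the set of elements not yet found to lie outside $U$, so that initially $W=\mathcal E$. Run the stages $h=H,H-1,\dots,0$. In stage $h$, as long as some unexamined $e$ has $r_h(W\setminus\{e\})=r_h(W)$, examine the first such $e$ and update $W$. After stage 0, examine the remaining elements in order.

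Record $+1$ for an element outside $U$ and $-1$ for an element of $U$. List the answers in *reverse* order as $w_1,\dots,w_m$, where $m=|\mathcal E|$. Each question is determined by the earlier answers, so $U\mapsto w$ is a bijection onto $\{\pm1\}^m$.

Let $j_h$ be the number of elements unexamined at the end of stage $h$. It is nondecreasing in $h$. We also have the following stopping property.

- **(S)** For each $\sigma$, the entries $w_{\sigma+1},\dots,w_m$ determine whether $j_h\ge\sigma$. If $j_h\ge\sigma$, they determine $j_h$.

Throughout stage $h$ we have $r_h(W)=R_h$, by the examination rule and (R3). At the end of the stage, deleting any unexamined element from $W$ lowers $r_h$ by one. By (R1), deleting any $i$ of them lowers it by exactly $i$. Let $P_h$ be the number of $+1$ entries among $w_1,\dots,w_{j_h}$. It follows that
$$j_h\le R_h,\qquad r_h(U)=R_h-P_h,\qquad D_h(U)=P_h-\max(R_h-a_h,\ b_h). \tag{10}$$

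**Step 3: Reflection.** Let $\mathcal B=\{U:D_h(U)\ge d\text{ for some }h\}$. If $D_h(U)\ge d$, then (10) gives $P_h\ge(R_h+d)/2$, and hence
$$w_1+\dots+w_{j_h}=2P_h-j_h\ge d. \tag{11}$$
For $U\in\mathcal B$, let $\sigma$ be the first index with $w_1+\dots+w_\sigma=d-1$. Negate $w_1,\dots,w_\sigma$, and let $\tilde U$ be the set encoded by the new sequence. The map $U\mapsto\tilde U$ is injective, because $\sigma$ is the first time the new walk reaches $-(d-1)$. We claim that
$$D_h(\tilde U)^+=\big(D_h(U)-d+1\big)^+\qquad\text{for every }h. \tag{12}$$

If $j_h\ge\sigma$, then by (S) the reflection leaves $j_h$ unchanged. It lowers $P_h$ by $d-1$, so (12) follows from (10).

If $j_h<\sigma$, then (11) shows that $D_h(U)<d$, so the right side of (12) is zero. Choose a level $\ell$ with $D_\ell(U)\ge d$. By (11), $j_\ell>\sigma$, and therefore $\ell>h$. By (S), the value of $j_h$ for $\tilde U$ is also less than $\sigma$. So the value of $P_h$ for $\tilde U$ is at most the number of $-1$ entries among the original $w_1,\dots,w_{j_\ell}$. By (10), that number is
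$$j_\ell-P_\ell\le R_\ell-(d+R_\ell-a_\ell)=b_\ell<b_h.$$
Thus $D_h(\tilde U)<0$, which proves (12).

**Step 4: The bijection.** For $U\in\mathcal B$, (9) gives $\max_hD_h(\bar U)\le0$, while (12) gives $\max_hD_h(\tilde U)\ge1$. The families $\{\bar U:U\in\mathcal B\}$ and $\{\tilde U:U\in\mathcal B\}$ are therefore disjoint. Let $\phi$ exchange $\bar U$ and $\tilde U$ for every $U\in\mathcal B$, and fix all other sets.

By (9), the complement of $\tilde U$ has deficit at most $d-1$ at every level. So (8) and (12) give
$$\begin{aligned}g_h(x',\tilde U)&=\gamma_h+(D_h(U)-d)^+=g_h(x,\bar U),\\ g_h(x',\bar U)&=\gamma_h+(D_h(U)-d+1)^+=g_h(x,\tilde U).\end{aligned}$$
If $S$ is fixed by $\phi$, then $\bar S\notin\mathcal B$, and $g_h(x',S)=\gamma_h+(D_h(S)-1)^+\le g_h(x,S)$. This proves (6). ∎

## Appendix B: Proof of Theorem 2(b)

**The system.** Let $n$ be a large integer, and put
$$\alpha=2n,\qquad\beta=2\lfloor\sqrt5\,n\rfloor,\qquad\mu=(5\alpha+3\beta)/2+3,\qquad\delta=1/n.$$
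Note that $2\alpha<\beta<3\alpha$. The number $K$ is even and will be chosen large after $n$. Each link is OFF independently with probability $\mu/K$. In each slot at most one of the following arrival events occurs.

- An *$\alpha$-step* (probability $\delta$): two uniformly chosen queues receive $K/2+\alpha$ packets each.
- A *$\beta$-step* (probability $\delta$): the same, with $\beta$ in place of $\alpha$.
- A *test* (probability $\delta^4$): one uniformly chosen queue receives $K$ packets.

Every connectivity matrix has positive probability. So MB can reach the state $(2,2,1,0)$, with one server connected to queues 2 and 3 and no other links. It then leaves $y'=(2,1,1,0)$, while $y=(2,2,0,0)$ is feasible. By Lemma 4, it suffices to prove $D>0$.

**The limit $K\to\infty$.** Give the systems started from $y$ and $y'$ the same inputs, sorting both after each service. By (2) and (3), their $\ell_1$ distance grows by a factor of at most 8 per slot. They coincide once the walk (4) hits zero.

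For large $K$, a slot has an arrival or a queue with fewer than $K/2$ connected servers with probability at most $4\delta$. Such a slot raises the walk by at most $2K$. Any other slot lowers it by at least $K/2$ or brings it to zero. To stay positive for $t$ slots, the walk needs at least $t/6$ slots of the first kind.

The $t$th term of $D$ is thus at most $2\cdot16^t(4\delta)^{t/6}$ in absolute value. For large $n$ we may therefore let $K\to\infty$ term by term.

In the limit no server misses two queues, and the number $M$ of servers that miss a given queue is Poisson($\mu$). By (3), a leftover $v$ evolves as follows.

- With no arrival, it becomes zero.
- After an $\alpha$- or $\beta$-step, $K$ packets are removed from the top, as under full connectivity. The total grows by exactly $2\alpha$ or $2\beta$.
- After a test at queue $i$, the expected total grows by $\kappa(|v|-v_i)$, where $\kappa(w)=E(M-w)^+$.

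Only uninterrupted sequences of arrival events contribute to $D$, and only tests create a difference between the totals. Sequences with at least two tests, or with one test and at least four steps, contribute $O(\delta^8)$, uniformly in $n$. It remains to evaluate a test that follows at most three steps.

**Tests away from $\mu$.** Fix the steps and the queues they affect. Let $\ell$ be the vector that they produce from zero under fluid service. Its entries are rational linear forms in $\alpha$ and $\beta$. Since $\beta/\alpha\to\sqrt5$, distinct forms among the finitely many that arise differ by $\Omega(n)$.

In both systems $v=\ell+O(1)$, so each step serves only the queues whose new fluid level is highest. By symmetry we may randomly permute the initial vector, and randomly permute this top group after each step. Then $Ev_i=\ell_i+1$ in both systems.

Unless
$$|\ell|-\ell_i=(5\alpha+3\beta)/2 \tag{13}$$
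as linear forms, $|v|-v_i$ is at distance $\Omega(n)$ from $\mu$. There $\kappa$ is affine up to an error $e^{-\Omega(n)}$, so the test creates a difference of at most $e^{-\Omega(n)}$.

**Tests satisfying (13).** After $j$ steps of one type, the coefficient of that type in $|\ell|-\ell_i$ lies in $[j,2j]$. So (13) requires two $\alpha$-steps, one $\beta$-step, and $\ell_i=(3\alpha+\beta)/2$.

This level cannot appear before the third step. If that step were the $\beta$-step, the coefficient $1/2$ would require all four queues to be leveled, which gives $\alpha+\beta/2$. So the third step is an $\alpha$-step. It levels exactly two queues, since the coefficient of $\alpha$ in $|\ell|$ is only 4. Before this step, those two levels sum to $\alpha+\beta$, and the other two are at most $(3\alpha+\beta)/2$.

The possible states after the first two steps are listed below.

| First two steps | Sorted levels | Can lead to (13) |
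|---|---|---|
| same pair, either order | $(\alpha+\beta,\ \alpha+\beta,\ 0,\ 0)$ | no |
| $\alpha,\beta$, overlapping pairs | $(\alpha/2+\beta,\ \alpha/2+\beta,\ \alpha,\ 0)$ | no |
| $\beta,\alpha$, overlapping pairs | $\frac23(\alpha+\beta)(1,1,1,0)$ | no |
| $\beta,\alpha$, disjoint pairs | $\frac12(\alpha+\beta)(1,1,1,1)$ | yes |
| $\alpha,\beta$, disjoint pairs | $(\beta,\ \beta,\ \alpha,\ \alpha)$ | yes |

In the fourth case all queues have been leveled together, and the two systems coincide.

In the fifth case the third step levels one queue from each pair, with total $3\alpha+\beta+2+\xi$. From $y$, both pairs had even totals, so $\xi=0$. From $y'$, both had odd totals with probability $2/3$, so $\xi=\pm1$ with probability $1/6$ each. A test at one of these two queues therefore costs more from $y'$ than from $y$, by
$$\tfrac1{12}\big[\kappa(\mu+1)+\kappa(\mu-1)-2\kappa(\mu)\big]=\tfrac1{12}\Pr(M=\mu)=\Omega(n^{-1/2}).$$

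Hence
$$\lim_{K\to\infty}D\ge\Omega(\delta^7n^{-1/2})-O(\delta^8)-e^{-\Omega(n)},$$
which is positive for large $n$. ∎

## Appendix C: Proof of Theorem 3

**The system.** Let $G$ be a graph on $\nu$ vertices, and let $2\le k\le\nu$. Deciding whether $G$ has a clique of size $k$ is NP-complete. Put
$$N=\nu+4,\qquad b=1000\nu^2,\qquad\Lambda=b/2+50\tbinom k2,\qquad K=10bN.$$
We use states with $k$ *empty* queues, $\nu-k$ *long* queues of length $10b$, and four *special* queues of lengths $\Lambda+10+o_i$. The states $x$, $y'$ and $y$ have the offsets
$$o=(1,1,0,-1),\qquad(1,0,0,-1),\qquad(1,1,-1,-1),$$
respectively. Let $n_0=|x|\le K$ and $\eta=1/(100n_0(N!)^2)$.

The connectivity is one of the following patterns, with the queues placed uniformly at random. Servers that are not mentioned have no links.

1. (Probability $\eta^5$.) Two disjoint pairs of queues share 20 servers each.
2. (Probability $\eta^7$.) Distinct queues are placed on the vertices of $G$ and on two further positions $s,t$. There are $b$ servers connected to $\{s,t\}$. For each edge $ij$, there are 100 servers connected to $\{i,j,s,t\}$.
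3. (Probability $\eta^{13}$.) Each queue has $\Lambda+10$ servers of its own.
4. (Probability $\eta^{14}$.) One server is connected to two queues.

With the remaining probability, all links are ON.

**The problem without arrivals.** Let $J(v)$ be the least value of $E\sum_{t\ge0}|X(t)|$ from $X(0)=v$ when there are no arrivals. We claim that
$$J(y')-J(y)\ \begin{cases}\ge\eta^{13}/2&\text{if $G$ has a $k$-clique,}\\ \le-\eta^{13}/2&\text{otherwise.}\end{cases} \tag{14}$$

Let $f_\omega(v)$ be the expected backlog of MB after the sequence of patterns $\omega$. No policy does better for a sequence of length one or two. For length one this is Lemma 1. For length two it follows from Lemma 1 and (F1), because $Eg_0(\cdot,C)$ is symmetric, convex and nondecreasing for each pattern.

A slot with all links ON empties the system. The nonempty sequences of patterns outside
$$\mathcal W=\{(1),(2),(3),(1,1),(2,1),(1,2)\}$$
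have total probability at most $3\eta^{14}$. So for $v\in\{y,y'\}$,
$$0\le J(v)-|v|-\sum_{\omega\in\mathcal W}\Pr(\omega)f_\omega(v)\le3n_0\eta^{14}. \tag{15}$$

Since $|y|=|y'|$, we can compare the values $f_\omega$ by counting connected servers that stay idle. Assign the offsets to the special queues at random, and break ties at random. Under both $y$ and $y'$, each offset has mean zero. Under both, the sum $\sigma$ of two distinct offsets has $E(-\sigma)^+=1/3$.

In pattern 1, a pair with total length $w$ leaves $(20-w)^+$ servers idle. In each use of pattern 2 in $\mathcal W$, a nonempty queue on a vertex can occupy all its servers. So if $w_s,w_t$ are the lengths at $s,t$, the number of idle servers is
$$(2\Lambda-100\Delta-w_s-w_t)^+. \tag{16}$$
Here $\Delta$ is $\binom k2$ minus the number of edges with empty queues at both ends. Thus $\Delta=0$ exactly when the empty queues occupy a clique. Expression (16) is zero if a long queue is at $s$ or $t$. Otherwise, if an empty queue is at $s$ or $t$, it is affine in the offsets, because $2\Lambda-100\Delta\ge b$.

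We now go through $\mathcal W$.

*Sequences $(1)$, $(1,1)$ and $(2)$.* In the first two, only pairs of empty queues cause idleness. In the third, (16) is zero when both queues are special. So $f_\omega(y')=f_\omega(y)$.

*Sequence $(3)$.* The special queues retain $\sum_io_i^+$ packets, so $f_\omega(y')-f_\omega(y)=-1$.

*Sequence $(2,1)$.* Suppose first that the queues at $s,t$ are not both special. Then each queue is either empty or longer than 20 after the first slot, and which of these holds does not depend on the offsets.

Suppose now that both are special. MB gives them exactly the $2\Lambda-100\Delta$ servers that have no other nonempty neighbor, since such a neighbor remains much longer than they do. They are left balanced, with total $20+100\Delta+\sigma$. If $\Delta>0$, both exceed 20. If $\Delta=0$, the expected idleness in the second slot is an affine function of $\sigma$ and $(-\sigma)^+$. In all cases the expectations agree, so $f_\omega(y')=f_\omega(y)$.

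*Sequence $(1,2)$.* After the first slot, a special queue has length $\Lambda-10+o_i$ if it was paired with an empty queue. It has length $\Lambda+10+o_i$ if it was unpaired or paired with a long queue. Two special queues that were paired are left balanced, with total $2\Lambda+\sigma$.

We need only consider (16) with two special queues at $s,t$. It is then zero unless $\Delta=0$. The quantity $w_s+w_t-2\Lambda$ is a multiple of 10, fixed by the placements, plus a remainder of mean zero and absolute value at most 2. If the multiple is nonzero, the expectations agree. If it is zero, there are three cases.

- The two queues were paired with each other. Then (16) equals $(-\sigma)^+$.
- One was not served and the other lost 20 packets. Then (16) again equals $(-\sigma)^+$.
- They come from two different pairs of special queues. From $y$, the remainder is always 0. From $y'$, it is $\pm1$ with probability $1/6$ each and 0 otherwise.

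Hence $\theta=f_{(1,2)}(y')-f_{(1,2)}(y)$ is zero if $G$ has no $k$-clique, and is at least $1/(6(N!)^2)$ if it has one.

By (15), $J(y')-J(y)$ is within $3n_0\eta^{14}$ of $\theta\eta^{12}-\eta^{13}$. This proves (14).

Let $c$ be the placement of pattern 4 on the second and third special queues. The feasible leftovers at $(x,c)$ are $y'$, $y$ and $x$. Removing a packet lowers $J$ by at least one. So the best leftover is $y$ if $G$ has a $k$-clique and $y'$ otherwise, and any other choice loses at least $\eta^{13}/2$.

**Average backlog.** Put $\gamma=\eta^{27}/(2(N!)^2)$ and $\varepsilon=\gamma/(100n_0)$. In each slot, with probability $\varepsilon$, let a uniformly permuted copy of $x$ arrive as one batch. This system has a description of size polynomial in $\nu$.

Consider the policy that serves one batch at a time, each as in the optimal solution without arrivals. A batch in service leaves with probability at least $1/2$ per slot. The mean number $B$ of batches present thus satisfies $B\le2\varepsilon(1+B)$, so $B\le4\varepsilon$. A batch waits at most $8\varepsilon$ slots on average before its service starts. The optimal average backlog is therefore at most
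$$\varepsilon J(x)+8n_0\varepsilon^2<\varepsilon J(x)+\varepsilon\gamma/4<1/2, \tag{17}$$
where we used $J(x)\le2n_0$.

Under any policy, with each queue served in arrival order, the service given to a single batch is a causal policy for the problem without arrivals. So each batch contributes at least $J(x)$ in expectation.

Suppose that a stationary policy does not choose the best leftover at $(x,c)$. A batch equals $x$ and is followed by $c$ with probability at least $\eta^{14}/(N!)^2$. So a batch that finds the system empty contributes at least $J(x)+\gamma$. If the average backlog is at most $1/2$, then at least half of the slots have zero leftover. The average backlog is then at least $\varepsilon J(x)+\varepsilon\gamma/2$, and by (17) the policy is not optimal.

One evaluation of a delay optimal stationary policy at $(x,c)$ therefore decides whether $G$ has a $k$-clique. ∎
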